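\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hdom}{\stackrel{H}{\prec}}
\newcommand{\Heq}{\stackrel{H}{\sim}}

\begin{document}

\title[Harnack parts and null spaces]{Harnack parts of compact $\rho$-contractions and null spaces with multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The aim of this note is to give a short proof of a corrected form of the criterion of Cassier, Benharrat and Belmouhoub for two compact $\rho$-contractions to lie in one Harnack part. Their preprint asks only that the two $\rho$-kernels have the same null spaces on the unit circle. This is correct for $\rho=1$, but $2\times2$ matrices show that it is false for every other $\rho>0$. We prove that it holds for all $\rho>0$ once the null spaces are counted with multiplicity at the finitely many points where their dimension jumps. The proof consists of a dimension count and the Gram--Schmidt process, and it also describes Harnack domination.
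\end{abstract}
\maketitle

\section{Introduction and preliminaries}

Throughout, $H$ is a complex Hilbert space, $B(H)$ is the algebra of its bounded operators and $\mathcal K(H)$ is the ideal of compact ones. We write $\D$ for the open unit disc, $\T$ for the unit circle, and
\[
\Gamma(T)=\sigma(T)\cap\T,\qquad \Gamma_p(T)=\sigma_p(T)\cap\T .
\]
These two sets agree when $T$ is compact.

Fix $\rho>0$. The class $C_\rho(H)$ of \emph{$\rho$-contractions}, due to Sz.-Nagy and Foia\c{s} \cite{SzNF}, consists of the operators $T$ such that $T^n=\rho P_HU^n|H$ for all $n\geq1$, where $U$ is some unitary operator on a larger space. Its gauge
\[
w_\rho(T)=\inf\{\gamma>0:\ T/\gamma\in C_\rho(H)\}
\]
is the norm when $\rho=1$ and the numerical radius when $\rho=2$. If $\sigma(T)\subseteq\overline\D$, the \emph{$\rho$-kernel} of $T$ is
\[
K^\rho_z(T)=(I-\overline zT)^{-1}+(I-zT^*)^{-1}+(\rho-2)I\qquad(z\in\D).
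\]
The only fact about $C_\rho(H)$ that we borrow is the following.

\begin{theorem}[see \cite{CaF}]\label{thm:pos}
The class $C_\rho(H)$ consists of the operators $T$ with $\sigma(T)\subseteq\overline\D$ whose $\rho$-kernel is positive at every point of $\D$.
\end{theorem}

For $S,T\in C_\rho(H)$, one says that $S$ is \emph{Harnack dominated} by $T$, and writes $S\Hdom T$, if there is $c\geq1$ such that
\begin{equation}\label{eq:dom}
K^\rho_z(S)\leq c^2K^\rho_z(T)
\end{equation}
for all $z\in\D$. Equivalent definitions are listed in \cite[Theorem 3.1]{CaSu}. Domination in both directions is \emph{Harnack equivalence}, written $S\Heq T$, and its classes are the \emph{Harnack parts}.

The part of $0$ is $\{T: w_\rho(T)<1\}$, by Foia\c{s} \cite{Foias} for $\rho=1$ and by Cassier and Suciu \cite{CaSu} in general. Parts of contractions of norm one are studied in \cite{AnSuTi, BaSu, BaSuTi}. For general $\rho$, the main criterion of the preprint of Cassier, Benharrat and Belmouhoub \cite[Theorem 2.17]{CBB1} is the following assertion.

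\begin{quote}
$(\ast)$ \emph{Suppose that $T,S\in C_\rho(H)$ are compact, $w_\rho(T)=1$ and $\Gamma_p(T)=\emptyset$. Then $S\Heq T$ exactly when $\ker K^\rho_z(S)=\ker K^\rho_z(T)$ at each $z\in\T$.}
\end{quote}
The last condition presupposes $\Gamma(S)=\emptyset$, since otherwise $K_z^\rho(S)$ is not defined on all of $\T$.

\emph{Assertion $(\ast)$ cannot be proved as it stands, because it is false for every $\rho\neq1$} (Theorem \ref{thm:ex}). The argument in \cite{CBB1} needs the least nonzero eigenvalue of $K^\rho_z(T)$ to be continuous in $z$, and this fails where the dimension of the null space jumps. The authors themselves amended the statement in the journal version \cite[Theorem 1.17]{CBB2}. According to the account in \cite{CaBe}, they add a condition on conorms, and they show that $(\ast)$ holds when $\dim\ker K^\rho_z(T)$ is constant on $\T$. The text of \cite{CBB2} was not available to us. We therefore do not claim to reproduce the wording of its conorm condition (see Remark \ref{rem:conorm}), and our comparisons of proofs refer to \cite{CBB1}.

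Our main result, Theorem \ref{thm:main}, is a necessary and sufficient condition which covers every pair considered in $(\ast)$ and still involves only null spaces. It does not assume $w_\rho(T)=1$, and its version for domination does not require $S$ to be compact. The proof is local. Near a given point of $\T$, the kernel of $T$ is bounded below on one fixed subspace of finite codimension. If the nullity is constant, the null spaces are complements of this subspace and there is nothing more to do. Otherwise the Gram--Schmidt process supplies a complement. This replaces the ordering of eigenvalues, their continuity and the weak compactness argument of \cite{CBB1}, and no lemma of that paper is used.

Working with the kernels on $\T$ and returning to $\D$ by harmonicity is the strategy of \cite{CBB1}. Our multiplicities are a variant, for quadratic forms, of the root functions of Gohberg and Sigal \cite{GoSi}. The orthogonalization is an elementary substitute for Rellich's analytic diagonalization \cite[Chapters II and VII]{Kato}. Testing an inequality by orders of vanishing along analytic curves is familiar from the theory of integral closure \cite{Gaffney}. No theorem from these three sources is needed.

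Section \ref{sec:2} contains the criterion and the cases in which $(\ast)$ follows from it. Section \ref{sec:3} contains the counterexamples.

\section{Main results}\label{sec:2}

\subsection{Peripheral spectrum and Harnack domination}

We begin with a direct proof, valid for all $\rho>0$, of \cite[Theorem 2.1]{CBB1}.

\begin{proposition}\label{prop:spec}
If $S\Hdom T$ in $C_\rho(H)$, then $\Gamma(S)\subseteq\Gamma(T)$.
\end{proposition}

\begin{proof}
A point $\lambda\in\Gamma(S)$ lies on the boundary of $\sigma(S)$, so $(S-\lambda I)x_n\to0$ for some unit vectors $x_n$. For $0<r<1$ it follows that $(I-r\overline\lambda S)^{-1}x_n-(1-r)^{-1}x_n\to0$. Hence
\[
\frac{2}{1-r}+\rho-2=\lim_n\langle K^\rho_{r\lambda}(S)x_n,x_n\rangle\leq c^2\Vert K^\rho_{r\lambda}(T)\Vert .
\]
If $\lambda\notin\sigma(T)$, the right side stays bounded as $r\to1$, which is absurd.
\end{proof}

When $\sigma(T)\subseteq\D$, the kernel of $T$ is defined and harmonic in a neighbourhood of $\overline\D$. Suppose that both $S$ and $T$ have their spectra in $\D$. By continuity, and by the minimum principle applied to $\langle(c^2K^\rho_z(T)-K^\rho_z(S))x,x\rangle$,
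\begin{equation}\label{eq:circle}
\text{\eqref{eq:dom} holds on $\D$ if and only if it holds on $\T$.}
\end{equation}
In the same way, $K^\rho_z(T)$ is positive on $\D$ if and only if it is positive on $\T$.

\subsection{Harnack parts of compact operators}

Below, $t$ is a real variable, and \emph{analytic} means given by a norm convergent power series in $t$ near $0$. Let $T\in C_\rho(H)$ with $\Gamma(T)=\emptyset$. For $\zeta\in\T$ and $k\geq1$, the \emph{null space of order $k$} at $\zeta$ is the space $\N^k_\zeta(T)$ of germs of analytic $H$-valued functions $u$ such that
\[
\langle K^\rho_{\zeta e^{it}}(T)u(t),u(t)\rangle=O(t^{2k})\qquad(t\to0).
\]
The square root of the left side is a seminorm in $u(t)$, so this is a linear condition on the first $k$ Taylor coefficients of $u$. For $k=1$ it says just that $u(0)\in\ker K^\rho_\zeta(T)$, because a nonnegative analytic function vanishing at $0$ is $O(t^2)$.

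Let $J(T)$ be the set of points of $\T$ at which $z\mapsto\dim\ker K^\rho_z(T)$ is not locally constant on $\T$. It is finite when $T$ is compact (Remark \ref{rem:finite}).

\begin{theorem}\label{thm:main}
Let $\rho>0$ and $T,S\in C_\rho(H)$, with $T$ compact and $\Gamma_p(T)=\emptyset$. Then $S\Hdom T$ if and only if $\Gamma(S)=\emptyset$ and
\begin{enumerate}
\item[(a)] $\ker K^\rho_z(T)\subseteq\ker K^\rho_z(S)$ for all $z\in\T$;
\item[(b)] $\N^k_\zeta(T)\subseteq\N^k_\zeta(S)$ for all $\zeta\in J(T)$ and $k\geq1$.
\end{enumerate}
If $S$ is also compact, then $S\Heq T$ if and only if $\Gamma(S)=\emptyset$ and equality holds in \textup{(a)} and \textup{(b)}.
\end{theorem}

The work is done by a local comparison lemma.

\begin{lemma}\label{lem:local}
Let $A(t)$ and $B(t)$ be analytic families of positive operators, with $A(0)-\rho I$ compact. Put $a_t(x,y)=\langle A(t)x,y\rangle$, $a_t(x)=a_t(x,x)$ and $b_t(x)=\langle B(t)x,x\rangle$. Assume one of the following.
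\begin{enumerate}
\item[(i)] For small $t$, $\ker A(t)\subseteq\ker B(t)$ and $\dim\ker A(t)=\dim\ker A(0)$.
\item[(ii)] For every analytic $u$ and every $k\geq1$, $a_t(u(t))=O(t^{2k})$ implies $b_t(u(t))=O(t^{2k})$.
\end{enumerate}
Then $B(t)\leq CA(t)$ for some constant $C$ and all small $t$.
\end{lemma}

\begin{proof}
Since $A(0)-\rho I$ is compact, $\ker A(0)$ has finite dimension $d$, and $A(0)$ is bounded below on $M=(\ker A(0))^\perp$. By continuity there are $\delta,C>0$ such that, for small $t$,
\begin{equation}\label{eq:M}
a_t(y)\geq\delta\Vert y\Vert^2\quad\text{and hence}\quad b_t(y)\leq Ca_t(y)\qquad(y\in M).
\end{equation}

Assume (i). By \eqref{eq:M}, $\ker A(t)\cap M=\{0\}$. As $\dim\ker A(t)=d=\operatorname{codim}M$, every $x\in H$ differs from some $y\in M$ by a vector of $\ker A(t)\subseteq\ker B(t)$. Thus $b_t(x)=b_t(y)\leq Ca_t(y)=Ca_t(x)$.

Assume (ii). Let $e_1,\dots,e_d$ be a basis of $\ker A(0)$ and let $P$ be the orthogonal projection onto $M$. By \eqref{eq:M}, the vectors
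\[
v_j(t)=e_j-\bigl(PA(t)|_M\bigr)^{-1}PA(t)e_j
\]
are well defined and analytic. They are $a_t$-orthogonal to $M$, since $PA(t)v_j(t)=0$. Now define successively
\[
u_j=t^{m_j}\Bigl(v_j-\sum_{i<j}\frac{a_t(v_j,u_i)}{a_t(u_i)}\,u_i\Bigr)\qquad(j=1,\dots,d).
\]
We omit from the sum the indices $i$ with $a_t(u_i)\equiv0$; by the Cauchy--Schwarz inequality, such a $u_i$ is already $a_t$-orthogonal to all of $H$. The remaining quotients have at worst a pole at $0$, and we take the integer $m_j\geq0$ so large that $u_j$ is analytic. For small $t\neq0$, the vectors $u_j(t)$ are $a_t$-orthogonal to $M$ and to each other. They form a basis of $H$ modulo $M$, being triangular with respect to the $e_j$ with diagonal entries $t^{m_j}$.

The nonnegative analytic function $a_t(u_j)$ is either asymptotic to $\kappa t^{2k}$, with $\kappa>0$ and $k\geq0$, or identically zero. By (ii), $b_t(u_j)$ is $O(t^{2k})$ in the first case. In the second it vanishes to every order, hence identically. After enlarging $C$, we thus have $b_t(u_j)\leq Ca_t(u_j)$ for all $j$ and all small $t$.

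For small $t\neq0$, write $x\in H$ as $y+\sum c_ju_j(t)$ with $y\in M$. Then
\begin{align*}
b_t(x)&\leq(d+1)\Bigl(b_t(y)+\sum|c_j|^2b_t(u_j)\Bigr)\\
&\leq(d+1)C\Bigl(a_t(y)+\sum|c_j|^2a_t(u_j)\Bigr)=(d+1)C\,a_t(x).
\end{align*}
The case $t=0$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $T$ is compact, $\Gamma(T)=\emptyset$. If $S\Hdom T$, then $\Gamma(S)=\emptyset$ by Proposition \ref{prop:spec}. So \eqref{eq:dom} holds on $\T$, which gives (a) and (b) at once.

Conversely, assume $\Gamma(S)=\emptyset$, (a) and (b). Fix $\zeta\in\T$ and put
\[
A(t)=K^\rho_{\zeta e^{it}}(T),\qquad B(t)=K^\rho_{\zeta e^{it}}(S).
\]
These families are positive and analytic, and $A(0)-\rho I$ is compact, being the sum of $\overline\zeta T(I-\overline\zeta T)^{-1}$ and its adjoint. Lemma \ref{lem:local} applies, through (i) if $\zeta\notin J(T)$ and through (ii) if $\zeta\in J(T)$. Hence \eqref{eq:dom} holds, with some constant, on an open arc about $\zeta$. Finitely many such arcs cover $\T$, and \eqref{eq:circle} gives $S\Hdom T$.

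For the last assertion, exchange $S$ and $T$, noting that equality in (a) forces $J(S)=J(T)$.
\end{proof}

\begin{remark}\label{rem:finite}
The construction of the $u_j$ involves only $A$ and does not use (ii). For small $t\neq0$, it shows that $\dim\ker A(t)$ is the number of indices $j$ with $a_t(u_j)\equiv0$. So, for compact $T$, the nullity of $K^\rho_z(T)$ is constant on a punctured arc about each point of $\T$. Therefore $J(T)$ has no accumulation point and is finite. At each of its points, it suffices to test (b) on the $d$ functions $u_j$.
\end{remark}

When $J(T)$ is empty, condition (b) disappears and only case (i) of the lemma is used. We obtain $(\ast)$ under the hypothesis of constant nullity, as in \cite{CBB2}.

\begin{corollary}\label{cor:const}
Let $T,S\in C_\rho(H)\cap\mathcal K(H)$. Suppose that $\Gamma_p(T)=\emptyset$ and that $\dim\ker K^\rho_z(T)$ is constant on $\T$. Then $S\Heq T$ if and only if $\Gamma(S)=\emptyset$ and $\ker K^\rho_z(S)=\ker K^\rho_z(T)$ for all $z\in\T$.
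\end{corollary}

For contractions the nullity is always constant. This gives $(\ast)$ for $\rho=1$, together with \cite[Corollary 2.21]{CBB1}.

\begin{corollary}\label{cor:contr}
Let $T$ and $S$ be compact contractions with $\Gamma_p(T)=\emptyset$, and put $E=\ker(I-T^*T)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $S\Heq T$ in $C_1(H)$;
\item[(ii)] $\Gamma(S)=\emptyset$ and $\ker K^1_z(S)=\ker K^1_z(T)$ for all $z\in\T$;
\item[(iii)] $\ker(I-S^*S)=E$ and $S|_E=T|_E$.
\end{enumerate}
\end{corollary}

\begin{proof}
On $\T$ we have $K^1_z(T)=(I-zT^*)^{-1}(I-T^*T)(I-\overline zT)^{-1}$, so
\begin{equation}\label{eq:ker1}
\ker K^1_z(T)=(I-\overline zT)E .
\end{equation}
This space has constant dimension, and Corollary \ref{cor:const} shows that (i) and (ii) are equivalent.

Assume (ii) and let $x\in E$. Then $K^1_z(S)(I-\overline zT)x=0$ on $\T$. The Fourier coefficient of $\overline z$ in this function is $Sx-Tx$. Hence $Sx=Tx$, so $\Vert Sx\Vert=\Vert x\Vert$ and $x\in\ker(I-S^*S)$. By symmetry (iii) follows.

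Assume (iii). An eigenvector of $S$ for a unimodular eigenvalue would lie in $E$, and would be an eigenvector of $T$ for the same eigenvalue. So $\Gamma(S)=\emptyset$, and \eqref{eq:ker1}, applied to $T$ and to $S$, gives (ii).
\end{proof}

\begin{remark}\label{rem:conorm}
A criterion in terms of conorms (reduced minimum moduli) $\gamma(\cdot)$ also follows from \eqref{eq:circle}. Let $S$ and $T$ be compact $\rho$-contractions with spectra in $\D$, whose kernels have the same null spaces on $\T$. The restrictions $A_z$ and $B_z$ of $K^\rho_z(T)$ and $K^\rho_z(S)$ to the orthogonal complement of the common null space are invertible. Substituting $x=B_z^{-1/2}y$ in $\langle B_zx,x\rangle\leq c^2\langle A_zx,x\rangle$, we see that $S\Hdom T$ if and only if
\[
\inf_{z\in\T}\gamma\bigl(A_z^{1/2}B_z^{-1/2}\bigr)>0 .
\]
Theorem \ref{thm:main} replaces this uniform estimate by inclusions of linear spaces at finitely many points.
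\end{remark}

\section{Examples of matrices with the same null spaces in different Harnack parts}\label{sec:3}

We now show that condition (b) cannot be dropped unless $\rho=1$.

\begin{theorem}\label{thm:ex}
For every $\rho>0$ with $\rho\neq1$ there are $T,S\in C_\rho(\mathbb C^2)$, with spectra in $\D$ and $w_\rho(T)=w_\rho(S)=1$, such that $\ker K^\rho_z(S)=\ker K^\rho_z(T)$ for all $z\in\T$, but $S$ is not Harnack dominated by $T$.
\end{theorem}

\begin{proof}
Choose $r\in(0,1)$ so small that $m=2|\rho-1|r$ is less than $\alpha=\rho+(\rho-2)r^2$. For $s\in[m^2/\alpha,m]$, put $v=\sqrt{m^2-s^2}$ and
\[
T_s=\begin{pmatrix}\lambda&\alpha-s\\0&\overline\lambda\end{pmatrix},\qquad\text{where }\lambda=\frac{s+iv}{2(\rho-1)} .
\]
Then $|\lambda|=r$, so $\sigma(T_s)\subseteq\D$. With $z=e^{it}$, $p=1-\overline z\lambda$ and $q=1-\overline z\overline\lambda$, we have
\[
K^\rho_z(T_s)=\begin{pmatrix}
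\dfrac{\alpha-s\cos t-v\sin t}{|p|^2}&\dfrac{(\alpha-s)\overline z}{pq}\\[3mm]
\dfrac{(\alpha-s)z}{\overline{pq}}&\dfrac{\alpha-s\cos t+v\sin t}{|q|^2}
\end{pmatrix}.
\]
The diagonal entries are strictly positive because $m<\alpha$, and
\begin{equation}\label{eq:det}
\begin{split}
|pq|^2\det K^\rho_z(T_s)&=(\alpha-s\cos t)^2-v^2\sin^2t-(\alpha-s)^2\\
&=(1-\cos t)\bigl(2\alpha s-m^2(1+\cos t)\bigr).
\end{split}
\end{equation}
Since $\alpha s\geq m^2$, the kernel is positive definite on $\T\setminus\{1\}$, and positive of rank one at $z=1$. It is therefore positive on $\D$, and $T_s\in C_\rho(\mathbb C^2)$ by Theorem \ref{thm:pos}.

Suppose that $T_s/\gamma\in C_\rho(\mathbb C^2)$ for some $\gamma<1$. For $x\neq0$, the nonnegative harmonic function $z\mapsto\langle K^\rho_z(T_s/\gamma)x,x\rangle$ equals $\rho\Vert x\Vert^2$ at $0$, so it has no zero in $\D$. Then $K^\rho_1(T_s)=K^\rho_\gamma(T_s/\gamma)$ would be invertible. Hence $w_\rho(T_s)=1$.

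Take $T=T_{m^2/\alpha}$ and $S=UT_mU^*$, where $U$ is a unitary matrix mapping the line $\ker K^\rho_1(T_m)$ onto the line $\ker K^\rho_1(T)$. As $K^\rho_z(S)=UK^\rho_z(T_m)U^*$, the null spaces for $S$ and $T$ agree on all of $\T$. By \eqref{eq:det}, the determinant of $K^\rho_{e^{it}}(T)$ vanishes to order $4$ at $t=0$, while that of $K^\rho_{e^{it}}(S)$ vanishes to order exactly $2$. But \eqref{eq:dom} would give $\det K^\rho_z(S)\leq c^4\det K^\rho_z(T)$ on $\T$, which is impossible.
\end{proof}

Since $K^\rho_z(0)=\rho I$, the pair $T\oplus0$, $S\oplus0$ contradicts $(\ast)$ on any Hilbert space of dimension at least two.

\begin{remark}
For the pair just constructed, Theorem \ref{thm:main} shows that $T\Hdom S$. Indeed $J(S)=\{1\}$, and the least eigenvalue of $K^\rho_{e^{it}}(S)$ is comparable to $t^2$ near $0$. Write a nonzero analytic function as $t^jw(t)$ with $w(0)\neq0$. If $w(0)$ is outside the common null space, then $\langle K^\rho_{e^{it}}(S)w,w\rangle$ does not vanish at $0$. Otherwise it vanishes to order exactly $2$, and $\langle K^\rho_{e^{it}}(T)w,w\rangle=O(t^2)$. Thus $\N^k_1(S)\subseteq\N^k_1(T)$ for all $k$.
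\end{remark}

\begin{thebibliography}{99}

\bibitem{AnSuTi} T. Ando, I. Suciu and D. Timotin, \emph{Characterization of some Harnack parts of contractions}, J. Operator Theory \textbf{2} (1979), 233--245.

\bibitem{BaSu} C. Badea and L. Suciu, \emph{Harnack and Shmul'yan pre-order relations for Hilbert space contractions}, arXiv:1512.01990.

\bibitem{BaSuTi} C. Badea, L. Suciu and D. Timotin, \emph{Classes of contractions and Harnack domination}, Rev. Mat. Iberoam. \textbf{33} (2017), 469--488.

\bibitem{CaBe} G. Cassier and M. Benharrat, \emph{Harnack parts for some truncated shifts}, arXiv:1912.03913.

\bibitem{CBB1} G. Cassier, M. Benharrat and S. Belmouhoub, \emph{Harnack parts of $\rho$-contractions}, arXiv:1612.05763, version of December 2016.

\bibitem{CBB2} G. Cassier, M. Benharrat and S. Belmouhoub, \emph{Harnack parts of $\rho$-contractions}, J. Operator Theory \textbf{80} (2018), 453--480.

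\bibitem{CaF} G. Cassier and T. Fack, \emph{Contractions in von Neumann algebras}, J. Funct. Anal. \textbf{135} (1996), 297--338.

\bibitem{CaSu} G. Cassier and N. Suciu, \emph{Mapping theorems and Harnack ordering for $\rho$-contractions}, Indiana Univ. Math. J. \textbf{55} (2006), 483--523.

\bibitem{Foias} C. Foia\c{s}, \emph{On Harnack parts of contractions}, Rev. Roumaine Math. Pures Appl. \textbf{19} (1974), 315--318.

\bibitem{Gaffney} T. Gaffney, \emph{Integral closure of modules and Whitney equisingularity}, Invent. Math. \textbf{107} (1992), 301--322.

\bibitem{GoSi} I. C. Gohberg and E. I. Sigal, \emph{An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e}, Math. USSR-Sb. \textbf{13} (1971), 603--625.

\bibitem{Kato} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{SzNF} B. Sz.-Nagy and C. Foia\c{s}, \emph{On certain classes of power-bounded operators in Hilbert space}, Acta Sci. Math. (Szeged) \textbf{27} (1966), 17--25.

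\end{thebibliography}

\end{document}
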